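\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\par\vspace{.15in}\noindent{\bf #1}\par\nopagebreak\vspace{.1in}\nopagebreak}
\newcommand{\stat}[2]{\par\vspace{.1in}\noindent{\bf #1} {\em #2}\par\vspace{.1in}}
\title{Riccati equations and real solutions of Painlev\'e VI without special points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eremenko and Gabrielov on real
solutions of Painlev\'e VI which stay between $0$ and $1$ on the ray
$(1,+\infty)$. Circular polygons are replaced by a shooting argument and
a comparison with Riccati equations. We also obtain a converse: when the
condition for an interval of such solutions fails, there is exactly one.
\end{abstract}

\sect{0. Introduction}

Consider the sixth Painlev\'e equation $q''=\Phi_\kappa(x,q,q')$, that is,
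\begin{equation}\label{PVI}
\begin{split}
q''={}&\frac12\left(\frac1q+\frac1{q-1}+\frac1{q-x}\right)q'^2
-\left(\frac1x+\frac1{x-1}+\frac1{q-x}\right)q'\\
&+\frac{q(q-1)(q-x)}{2x^2(x-1)^2}\,K,
\end{split}
\end{equation}
where
$$K=\kappa_4^2-\kappa_1^2\frac{x}{q^2}+\kappa_2^2\frac{x-1}{(q-1)^2}
+(1-\kappa_3^2)\frac{x(x-1)}{(q-x)^2}.$$
The signs of the real parameters play no role, and we assume throughout
that $\kappa_1,\kappa_2>0$ and $\kappa_3,\kappa_4\geq0$. A point where a
solution takes one of the values $0,1,x,\infty$ is called {\em special}.
Our subject is the set $S$ of real solutions which avoid special points
by satisfying
$$0<q(x)<1\quad\mbox{for all}\quad x>1.$$

Solutions with no special points in the complex domain were classified
in \cite{EGH}. On the real line, Chen, Kuo and Lin \cite{CKL} showed for
particular parameters that unitary monodromy excludes poles. The general
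real case was treated by Eremenko and Gabrielov \cite{EG}, who follow the
motion of a slit in a circular polygon. Their theorem
\cite[Section 10, Theorem 1]{EG} says that $S$ is never empty, and that the
corresponding monodromy transformations at $0$ and $1$ share a fixed point.
It also gives explicit conditions under which $S$ contains an interval of
solutions, and one or two additional rigid ones. The proof uses the
deformation theory of these polygons, extremal length, and the results of
Klein and Van Vleck on circular triangles and zeros of hypergeometric
functions. We know of no other proof.

Here the theorem is derived from the differential equation, without
conformal mapping and without any result of \cite{EG}. Put
$$\alpha=\kappa_3-\kappa_2,\qquad\beta=\kappa_4-\kappa_1,\qquad
\alpha^+=\max\{\alpha,0\},\qquad\beta^+=\max\{\beta,0\}.$$
We show that $S$ contains an interval if $|\alpha^+-\beta^+|<1$, and
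consists of exactly one solution otherwise. The complete statement is
Theorem~1 in Section~7. It requires no genericity assumption. Its converse
part shows that the wording in \cite{EG} needs some corrections, which are
listed after the proof. The algorithm of \cite{EG} for solutions which do
have special points is not treated here.

The idea is as follows. We construct an arc of solutions which lie in
$(0,1)$ for large $x$. As $x$ decreases, one end of the arc escapes through
$0$ and the other through $1$, so something in between belongs to $S$.
A solution escaping through $0$ satisfies a Riccati inequality, and so does
every limit of such solutions. The same is true for $1$. When
$|\alpha^+-\beta^+|<1$, the two inequalities are incompatible, so a whole
interval separates the two kinds of escape.

We use the stable manifold theorem \cite[Ch.~IX]{Hartman} and four classical
facts about (\ref{PVI}), each stated where it is needed: its Hamiltonian
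form, one symmetry, the Painlev\'e property, and the deformation equation
of R.~Fuchs. Shooting and comparison arguments for other Painlev\'e
equations are well known, see \cite{HM,JK}. The maximum principle in
Section~2 is the one-dimensional case of Omori's \cite{Omori}, and the
monotone product in Section~5 comes from the theory of concave-convex
Hamiltonians \cite{Rock}. Section~6 is a real-variable version of the
vanishing slit of \cite{EG}.

\sect{1. A class of Riccati equations}

Let $\theta_j=\pm\kappa_j$, with any signs. Equation (\ref{PVI}) is
equivalent to the system
\begin{equation}\label{ham}
q'=\partial h/\partial p,\qquad p'=-\partial h/\partial q,
\end{equation}
where
\begin{align*}
x(x-1)h&=q(1-q)(x-q)p^2+\rho\,p
+\tfrac14\left((1-\theta_1-\theta_2-\theta_3)^2-\theta_4^2\right)(q-x),\\
\rho&=-\theta_1(1-q)(x-q)+\theta_2q(x-q)+(\theta_3-1)q(1-q),
\end{align*}
see \cite{Okamoto}. If $\sum\theta_j=1$, then $p=0$ is invariant, and we get
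the classical Riccati solutions.

Now take {\em any} real $\theta$ with sum $1$, unrelated to $\kappa$, and
write it as
$$\theta=(m,\;n,\;1+\mu-n,\;-\mu-m).$$
The corresponding Riccati equation is $q'=R(x,q)$, where
\begin{equation}\label{R}
R=\frac{\mu q(1-q)-m(1-q)(x-q)+nq(x-1)}{x(x-1)}.
\end{equation}
Its solutions satisfy Painlev\'e VI with parameters $\theta$, which means
that $R_x+RR_q=\Phi_\theta(x,q,R)$. As $\Phi_\kappa$ and $\Phi_\theta$ differ
only in the term $K$,
\begin{equation}\label{key}
\Phi_\kappa(x,q,R)-R_x-RR_q=\frac{q(1-q)(x-q)}{2x^2(x-1)^2}\,D,
\end{equation}
where
\begin{equation}\label{D}
\begin{split}
D={}&\left(\kappa_4^2-(m+\mu)^2\right)+(m^2-\kappa_1^2)\frac{x}{q^2}\\
&+(\kappa_2^2-n^2)\frac{x-1}{(1-q)^2}
+\left((1+\mu-n)^2-\kappa_3^2\right)\frac{x(x-1)}{(x-q)^2}.
\end{split}
\end{equation}

\stat{Lemma 1.}{Let $q$ be a solution of (\ref{PVI}) such that $0<q<1$ and
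$D(x,q(x))\geq0$ on an interval $I\subset(1,\infty)$. If $q'\geq R$ at a
point of $I$, then $q'\geq R$ at all larger points of $I$.}

{\em Proof.} Put $g=q'-R(x,q)$. Since $\Phi_\kappa$ is a polynomial in $q'$,
(\ref{key}) gives $g'\geq cg$ with a continuous function $c(x)$. So
$g\exp(-\int c)$ is non-decreasing. This proves the lemma.
\vspace{.1in}

Near $x=1$ we use the variables
$$s=-\log(x-1),\qquad u=-\log(1-q),\qquad Z=\frac{x-1}{1-q}=e^{u-s}.$$
Thus $x\to1$ means $s\to+\infty$, and $x-q=(1+Z)e^{-u}$. We have
$u_s=-(x-1)q'/(1-q)$, so $q'\geq R$ is equivalent to $u_s\leq G$, where
\begin{equation}\label{G}
G=-\mu-nZ+(m+\mu+nZ)\frac{x-q}{x}=-\mu-nZ+O(e^{-u}).
\end{equation}
The last estimate is uniform when $Z$ is bounded.

\sect{2. Limits at the fixed singularities}

We put $\lambda=\kappa_1+\kappa_2$ and $q_*=\kappa_1/\lambda$.

\stat{Lemma 2.}{Let $q\in S$.

a) As $x\to\infty$, we have $q\to q_*$ and $(x-1)q'\to0$.

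b) If $\limsup_{x\to1}q<1$, then $\beta>0$, and as $x\to1$ we have
$q\to\kappa_1/\kappa_4$ and $(x-1)q'\to0$.}

{\em Proof.} The substitution $q=\sin^2\phi$, $0<\phi<\pi/2$, turns
(\ref{PVI}) into
$$\phi_{ss}=-\frac{\sin\phi\cos\phi}{x-q}\,\phi_s^2
-\frac{(x-1)q}{x(x-q)}\,\phi_s+f,\qquad
f=\frac{(x-q)\sin\phi\cos\phi}{4x^2}\,K.$$
In both cases the coefficients of $\phi_s^2$ and $\phi_s$ are bounded near
the end in question. Put $\nu=\lambda$ in case a) and $\nu=\kappa_4$ in
case b). If $q\to\ell$ along a sequence tending to this end, the formula
for $K$ shows that $f$ has a limit in $[-\infty,+\infty]$, with the same
sign as $\nu\ell-\kappa_1$.

As $\phi$ is bounded, there is such a sequence along which
$$\phi\to\liminf\phi,\qquad\phi_s\to0,\qquad\phi_{ss}\geq-o(1).$$
Indeed, take $s_k$ with $\phi(s_k)\to\liminf\phi$, and minimize
$\phi(s)+\epsilon_k(s-s_k)^2$ over $|s-s_k|\leq1$, where $\epsilon_k\to0$ so
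slowly that the minimum is interior. On this sequence $f\geq-o(1)$, so
$\nu\liminf q\geq\kappa_1$. The same argument for $-\phi$ gives
$\nu\limsup q\leq\kappa_1$. Hence $q\to\kappa_1/\nu$, and in case b) this
implies $\kappa_4>\kappa_1$.

Now $\phi_{ss}=O(1+\phi_s^2)$. So if $|\phi_s|\geq\epsilon$ at some point,
then $|\phi_s|\geq\epsilon/2$ on an adjacent interval whose length depends
only on $\epsilon$. Since $\phi$ converges, $\phi_s\to0$, and the lemma
follows.
\vspace{.1in}

The involution
\begin{equation}\label{sym}
\tilde q=\frac{x(1-q)}{x-q}=\frac{x}{1+Z}
\end{equation}
transforms (\ref{PVI}) into the same equation with parameters
$(\kappa_2,\kappa_1,\kappa_4,\kappa_3)$, see \cite{Okamoto}. It preserves
the interval $(0,1)$, exchanges its ends, and exchanges $\alpha$ with
$\beta$. Applying Lemma~2b to $\tilde q$ we obtain

\stat{Corollary.}{If $q\in S$ and $\liminf_{x\to1}Z>0$, then $\alpha>0$ and
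$Z\to\alpha/\kappa_2$. In particular,
$\liminf_{x\to1}Z\leq\alpha^+/\kappa_2$ for every $q\in S$.}

\sect{3. An arc of solutions}

For $j=0,1$, let $S_j$ consist of those $q\in S$ which are locally uniform
limits, together with the first derivative, of solutions $q_k$ of the
following kind: $q_k$ is analytic on $[x_k,\infty)$, where $1<x_k\to1$,
$$q_k(x_k)=j,\qquad\mbox{and}\qquad0<q_k(x)<1\quad\mbox{for}\quad x>x_k.$$
The involution (\ref{sym}) exchanges $S_0$ and $S_1$.

\stat{Proposition 1.}{$S$ contains a continuous family of distinct solutions
$q_r$, $r_0\leq r\leq r_1$, with $q_{r_0}\in S_0$ and $q_{r_1}\in S_1$.
(The case $r_0=r_1$ is allowed.)}

{\em Proof.} We use (\ref{ham}) with
$\theta=(-\kappa_1,-\kappa_2,\kappa_3,\kappa_4)$. This system is polynomial
in $q,p$, and
\begin{equation}\label{cross}
q'=\frac{\kappa_1}{x-1}>0\quad\mbox{when}\quad q=0,\qquad
q'=-\frac{\kappa_2}{x}<0\quad\mbox{when}\quad q=1.
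\end{equation}
With $\tau=\log x$ and $y=1/x$ it becomes autonomous:
\begin{align*}
q_\tau&=\kappa_1-\lambda q+2q(1-q)p+O(y),\\
p_\tau&=\lambda p-(1-2q)p^2+O(y),\\
y_\tau&=-y,
\end{align*}
with the right-hand sides analytic for $|y|<1$. The equilibrium $(q_*,0,0)$
has eigenvalues $-\lambda,\lambda,-1$. Its unstable direction lies in the
plane $y=0$, and on the invariant line $p=y=0$ we have
$q_\tau=-\lambda(q-q_*)$. So its local stable manifold is a smooth graph
$p=P(q,y)$ with $P(q,0)=0$.

Fix a small $\delta>0$, and consider the arc
\begin{equation}\label{arc}
|q-q_*|\leq\delta,\qquad y=\epsilon,\qquad p=P(q,\epsilon).
\end{equation}
For $\epsilon=0$, the backward flow over some finite time stretches it to a
segment which contains $[0,1]$ in its interior. Hence, for small
$\epsilon>0$, the solutions passing through (\ref{arc}) form a family
$q_r$, $0\leq r\leq1$, defined on some ray $[X,\infty)$, $X>1$, with
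$q_0(X)<0$ and $q_1(X)>1$. All of them tend to $q_*$ at infinity.

Continue these solutions of (\ref{ham}) to the left as far as possible
within $x>1$. Let $C_0$ be the set of $r$ for which $q_r$ takes a negative
value, and $C_1$ the set of $r$ for which it takes a value greater than $1$.
These sets are open in $[0,1]$, and $0\in C_0$, $1\in C_1$. By (\ref{cross})
they are disjoint, and for $r\in C_j$ the solution $q_r$ takes the value $j$
once and lies in $(0,1)$ afterwards.

Suppose that $r\notin C_0\cup C_1$. Then by (\ref{cross}), $q=q_r$ lies in
$(0,1)$ on its maximal interval $(x_0,\infty)$. We claim that $x_0=1$. By the
Painlev\'e property, solutions of (\ref{PVI}) continue meromorphically along
all paths in $\mathbf{C}\backslash\{0,1\}$, see \cite{GLS}. So if $x_0>1$,
the bounded function $q$ is holomorphic at $x_0$. If $q(x_0)$ is $0$ or $1$,
multiply (\ref{PVI}) by $q(1-q)$ and let $x\to x_0$. This shows that
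$q'(x_0)$ has the value (\ref{cross}) up to sign, and the sign is the same
because $0<q<1$ to the right of $x_0$. Thus, whatever $q(x_0)$ is,
$$p=\frac{x(x-1)q'-\rho}{2q(1-q)(x-q)}$$
is holomorphic at $x_0$, contrary to maximality. So $q_r\in S$.

It remains to put $r_1=\inf C_1$ and $r_0=\sup\,(C_0\cap[0,r_1])$. The
segment $[r_0,r_1]$ misses $C_0\cup C_1$, and $r_j$ is in the closure of
$C_j$. By continuous dependence on initial data, $q_{r_j}\in S_j$.
This proves the proposition.

\sect{4. The boundary solutions}

\stat{Proposition 2.}{Let $\alpha^+<\beta^++1$ and $q\in S_0$. Then $u=o(s)$
as $x\to1$. If $\beta>0$, then $q\to\kappa_1/\kappa_4$ as $x\to1$.}

{\em Proof.} Choose $\mu$ with $\alpha^+-1<\mu<\beta^+$, taking $\mu>0$ if
$\beta>0$. Put $n=-\kappa_2$. Then $1+\mu-n>\kappa_3$, so the last two terms
of (\ref{D}) are non-negative. Since $x/q^2>1$, we get $D\geq0$ as soon as
$$m\geq\kappa_1\qquad\mbox{and}\qquad
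\kappa_4^2-\kappa_1^2-2m\mu-\mu^2\geq0.$$
If $\beta>0$, this holds with $m=\kappa_1$. If $\beta\leq0$, then $\mu<0$,
and it holds for large $m$.

For the solutions $q_k$ in the definition of $S_0$ we have
$q_k'(x_k)\geq0>R(x_k,0)$. By Lemma~1, $q_k'\geq R$ on $(x_k,\infty)$.
Therefore $q'\geq R$ for all $x>1$, and (\ref{G}) gives
\begin{equation}\label{up}
u_s\leq-\mu+\kappa_2Z+O(e^{-u})\qquad\mbox{for bounded } Z.
\end{equation}

Fix $Z_0$ with $\alpha^+<\kappa_2Z_0<1+\mu$, and let $0<\epsilon<Z_0$. In the
band $\epsilon\leq Z\leq Z_0$ we have $e^{-u}\leq e^{-s}/\epsilon$. So for
large $s$, the derivative $(\log Z)_s=u_s-1$ is less than a negative
constant in this band. By the Corollary, $Z<Z_0$ for some arbitrarily large
$s$. After such a moment $Z$ cannot return to $Z_0$, and it eventually stays
below $\epsilon$. Thus $Z\to0$, and (\ref{up}) becomes
$$u_s\leq-\mu+o(1)+O(e^{-u}).$$
If $\beta>0$, then $\mu>0$, so $u$ is bounded and Lemma~2b applies. If
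$\beta\leq0$, we obtain $\limsup u/s\leq-\mu$, where $\mu<0$ can be
arbitrarily close to $0$. This completes the proof.

\sect{5. Uniqueness}

\stat{Proposition 3.}{If $\beta>0$ and $\alpha<\beta+1$, then at most one
$q\in S$ tends to $\kappa_1/\kappa_4$ as $x\to1$.}

{\em Proof.} The assumptions permit us to fix $\mu$ and $n$ so that
$$0<\mu<\beta,\qquad|n|<\kappa_2,\qquad1+\mu-n\geq\kappa_3.$$
Given such a solution $q$, {\em define} a function $m(x)$ by the equation
$q'=R$. Differentiating this equation and using (\ref{key}), we obtain for
$\xi=\log q$ and $m$ the system
\begin{align*}
x(x-1)\xi'&=V:=\mu(1-q)+n(x-1)-m(1-q)(x-q)/q,\\
x(x-1)m'&=W:=-qD/2.
\end{align*}
By Lemma~2, $m\to\mu\kappa_1/\beta$ as $x\to1$, and
$m\to n\kappa_1/\kappa_2$ as $x\to\infty$. Both limits belong to
$(-\kappa_1,\kappa_1)$. For $|m|\leq\kappa_1$ we have $|m+\mu|<\kappa_4$. So
$D>0$ when $m=\pm\kappa_1$, and $m$ can cross these two levels only
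downwards. It follows that $|m(x)|<\kappa_1$ for all $x$.

In the convex region $\xi<0$, $|m|<\kappa_1$, each of the four terms of $qD$
is non-decreasing in $q$, and the first is strictly increasing. So there
$$V_m<0,\qquad W_\xi<0,\qquad V_\xi=-W_m=mx/q-(m+\mu)q.$$
Let $\Delta\xi$ and $\Delta m$ be the differences for two such solutions.
Integrating along the segment which joins them, we find
$$x(x-1)(\Delta\xi\,\Delta m)'=\Delta V\,\Delta m+\Delta W\,\Delta\xi
=\int_0^1\left(V_m(\Delta m)^2+W_\xi(\Delta\xi)^2\right)dt\leq0.$$
But $\Delta\xi\,\Delta m$ tends to $0$ at both ends of $(1,\infty)$. So the
integral vanishes identically, and the two solutions coincide.
\vspace{.1in}

The next proposition is needed only for the converse part of Theorem~1.

\stat{Proposition 4.}{If $\beta\geq\alpha^++1$, then every $q\in S$ tends to
$\kappa_1/\kappa_4$ as $x\to1$.}

{\em Proof.} Take $m=-\kappa_1$ and $\mu=-1-\alpha^+$. Take $n=\kappa_2$ if
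$\alpha>0$, and $n=0$ otherwise. The first term of (\ref{D}) is non-negative
and the second vanishes. If $\alpha>0$, the last two vanish as well. If
$\alpha\leq0$, their sum is non-negative, because $\kappa_2\geq\kappa_3$ and
$x-q\geq x(1-q)$. So $D\geq0$.

As $x\to\infty$, we have $(x-1)q'\to0$ and
$(x-1)R\to\kappa_1(1-q_*)+nq_*>0$. By Lemma~1, $q'<R$ for all $x>1$, and thus
\begin{equation}\label{low}
u_s\geq1+\alpha^+-nZ-O(e^{-u})\qquad\mbox{for bounded } Z.
\end{equation}
In view of Lemma~2b, it is enough to show that $u$ is bounded as
$s\to+\infty$. Suppose that it is not.

Fix $Z_0>0$ with $nZ_0\leq\alpha^+$. Wherever $Z\leq Z_0$, we have
$u_s\geq1-Ce^{-u}$ with a constant $C$. Consider an $s$-interval on which
$Z\leq Z_0$, and at whose beginning $Ce^{-u}\leq1/2$. On it $u_s\geq1/2$, so
$\log Z=u-s$ loses at most $\int Ce^{-u}ds\leq1$. The condition
$Ce^{-u}\leq1/2$ holds for some arbitrarily large $s$, and also whenever
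$Z=Z_0$ and $s$ is large. Hence $\liminf Z>0$. By the Corollary, $\alpha>0$
and $Z\to\alpha/\kappa_2$.

Now decrease $n$ slightly from $\kappa_2$. The last two terms of (\ref{D})
add up to
$$\frac{(x-1)(\kappa_2-n)}{(x-q)^2}
\left[(\kappa_2+n)(1+Z)^2-(\kappa_3+\alpha+n)x\right].$$
As $x\to1$ and $n\to\kappa_2$, the bracket tends to
$2\kappa_3\alpha/\kappa_2>0$. So there is $x_1>1$ such that $D\geq0$ along
our solution on $(1,x_1]$, for all $n<\kappa_2$ close to $\kappa_2$. Take $n$
so close that still $q'<R$ at $x_1$. By Lemma~1, (\ref{low}) holds on
$(1,x_1]$ with this $n$. It gives
$\liminf u_s\geq1+\alpha-n\alpha/\kappa_2>1$, while $u-s=\log Z$ is bounded.
This contradiction proves the proposition.

\sect{6. Monodromy}

Let $q\in S$, and define $p$ by (\ref{ham}) with $\theta=\kappa$. The linear
equation associated with $q$ is
\begin{equation}\label{lin}
w_{zz}-\left(\frac1{z-q}+\sum_{j=1}^3\frac{\kappa_j-1}{z-t_j}\right)w_z
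+\left(\frac p{z-q}-\sum_{j=1}^3\frac{h_j}{z-t_j}\right)w=0,
\end{equation}
where $(t_1,t_2,t_3)=(0,1,x)$. The real numbers $h_j$ are determined by the
requirements that $\infty$ be a regular singularity with exponent difference
$\kappa_4$, and that all solutions be holomorphic at $q$. The exponents are
$0,\kappa_j$ at $t_j$, and $0,2$ at $q$. By the theorem of Fuchs
\cite{Fuchs}, \cite[Ch.~3]{IKSY}, equation (\ref{lin}) is compatible with
\begin{equation}\label{def}
w_x=-Aw_z+Bw,\qquad A=\frac{z(z-1)(x-q)}{x(x-1)(z-q)},
\end{equation}
where $B$ is a rational function of $z$ with real coefficients.

\stat{Proposition 5.}{For $q\in S$, equation (\ref{lin}) has a solution on
$(0,1)$ with exponent $\kappa_1$ at $0$ and exponent $\kappa_2$ at $1$.
Consequently, the projective monodromy transformations at $0$ and $1$ have a
common fixed point, with multipliers $e^{2\pi i\kappa_1}$ and
$e^{2\pi i\kappa_2}$.}

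{\em Proof.} Let $w_1,w_2$ be a basis of common solutions of (\ref{lin}) and
(\ref{def}), real for $0<z<1$. They have no common zero there. Let $F(z,x)$
be a continuous branch of $\arg(w_1+iw_2)$. Then $F_x+AF_z=0$, so $F$ is
constant on the trajectories of $dz/dx=A$. The limits $F_0$ and $F_1$ of $F$
at $z=0$ and $z=1$ are finite, because the exponents are real. They do not
depend on $x$, because $A$ vanishes at $0$ and $1$.

The Wronskian of $w_1,w_2$ is $z-q$ times a non-vanishing function. So we may
assume that $F_z>0$ on $(0,q)$ and $F_z<0$ on $(q,1)$. Suppose that
$F_0<c<F_1$ for some $c$. Then for every $x$ the equation $F=c$ has a unique
root $z(x)\in(0,q(x))$. This root moves along a trajectory, so
$$\frac d{dx}\log\frac z{1-z}=\frac{x-q}{x(x-1)(q-z)}>\frac1x.$$
Hence $z\to1$, and therefore $q\to1$, as $x\to\infty$, contrary to Lemma~2a.
If $F_0>F_1$, a root in $(q,1)$ gives $q\to0$ in the same way. Thus
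$F_0=F_1$.

The solution $w=w_2\cos F_0-w_1\sin F_0$ is then $o(|w_1|+|w_2|)$ at both
ends of $(0,1)$, so it has exponents $\kappa_1$ and $\kappa_2$. If $w^*$ is
an independent solution, continuation around $t_j$, $j=1,2$, sends the ratio
$\zeta=w/w^*$ to $e^{2\pi i\kappa_j}\zeta/(1+c_j\zeta)$ with a constant
$c_j$. So $\zeta=0$ is the required fixed point.

\sect{7. Real solutions with values in $(0,1)$}

We can now collect the results.

\stat{Theorem 1.}{Let $\kappa_1,\kappa_2>0$, $\kappa_3,\kappa_4\geq0$, and
put $\alpha=\kappa_3-\kappa_2$, $\beta=\kappa_4-\kappa_1$.

(i) The set $S$ of solutions of (\ref{PVI}) with $0<q<1$ on $(1,\infty)$ is
not empty. For each of them, the monodromy transformations at $0$ and $1$
have a common fixed point with multipliers $e^{2\pi i\kappa_1}$ and
$e^{2\pi i\kappa_2}$.

(ii) If $|\alpha^+-\beta^+|<1$, then $S$ contains a non-degenerate closed
interval of solutions. Otherwise $S$ consists of exactly one solution.

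(iii) If $\beta>0$ and $\alpha<\beta+1$, then exactly one $q\in S$ satisfies
$$q(x)\to\kappa_1/\kappa_4\quad\mbox{as}\quad x\to1.$$
If $\alpha>0$ and $\beta<\alpha+1$, then exactly one $q\in S$ satisfies
$$\frac{x-1}{1-q(x)}\to\alpha/\kappa_2\quad\mbox{as}\quad x\to1.$$
These solutions are distinct. When the interval in (ii) exists, they are
endpoints of it, and so are additional to the solutions in its interior.}

{\em Proof.} Part (i) is contained in Propositions 1 and 5.

Let $|\alpha^+-\beta^+|<1$, and put $\tilde u=-\log(1-\tilde q)$.
Proposition~2 gives $u=o(s)$ for $q_{r_0}$ and, by the symmetry (\ref{sym}),
$\tilde u=o(s)$ for $q_{r_1}$. No solution has both properties, because
$$(1-q)(1-\tilde q)=\frac{q(1-q)(x-1)}{x-q}<x-1,$$
that is, $u+\tilde u>s$. Thus $r_0<r_1$. If $\beta^+\geq\alpha^++1$, then $S$
has only one element by Propositions 4 and 3. The case
$\alpha^+\geq\beta^++1$ is symmetric. This proves (ii).

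If $\beta>0$ and $\alpha<\beta+1$, then $q_{r_0}\to\kappa_1/\kappa_4$ by
Proposition~2, and it is the only such solution by Proposition~3. The
symmetry gives the second statement of (iii), with the solution $q_{r_1}$.
This solution tends to $1$, so it differs from the first. The theorem is
proved.
\vspace{.1in}

{\em Remarks.} We compare Theorem~1 with the statement in the arXiv version
of \cite{EG}. There the $\kappa_j$ are assumed not to be integers, and the
notation is $a=\alpha+1/2$, $b=\beta+1/2$.

1. Our condition $|\alpha^+-\beta^+|<1$ is the same as
$$|a-b|<1\quad\mbox{or}\quad\max\{a,b\}<3/2.$$
In \cite{EG} it is printed with $\min$ in place of $\max$. This is evidently
a misprint: the conditions $1'$), $2'$) from which it is derived there both
fail when $a\leq-1$ and $b\geq3/2$. By (ii), the statement with $\min$ is
false, for example for $\kappa=(1/2,1/2,1/2,5/2)$.

2. The two additional solutions are asserted in \cite{EG} for
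$\alpha\leq\beta+1$ and for $\beta\leq\alpha+1$ respectively. They are built
from triangles having an angle $\beta$, respectively $\alpha$, so the
positivity conditions in (iii) are implicit in the construction. Lemma~2b
and the Corollary show that they are necessary for the limits in (iii). The
inequalities must also be strict: if $|\alpha-\beta|=1$ and
$\alpha,\beta>0$, there is only one solution by (ii). When $\beta\leq0$ and
$\alpha<1$, the endpoint $q_{r_0}$ is still present and satisfies $u=o(s)$,
but we do not claim that this property determines it. The same applies to
$q_{r_1}$ when $\alpha\leq0$ and $\beta<1$.

3. These solutions are called isolated in \cite{EG}. This is correct in the
sense that they contain no free parameter, and it is literally true when
there is no interval. It is not true topologically in general: {\em if
$\alpha,\beta>0$ and $|\alpha-\beta|<1$, then $S$ is exactly the closed
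interval joining them.} Indeed, by Propositions 2 and 3 and the symmetry,
each of the sets $C_0,C_1$ has only one boundary point. So the arc
(\ref{arc}) meets $S$ precisely in the segment between our two solutions. On
the stable manifold $q_\tau=-\lambda(q-q_*)+O(y)$, so these arcs, regarded as
sets of solutions, increase as $\epsilon\to0$. By Lemma~2a, every element of
$S$ tends to the equilibrium, and hence belongs to one of them.

\sect{8. Examples}

Let $\kappa_3=1$ and $\kappa_4=\lambda$, so that $\alpha=1-\kappa_2$ and
$\beta=\kappa_2$. With $m=-\kappa_1$ and $n=\mu=-\kappa_2$ we have $D=0$. So
all solutions of
$$x(x-1)q'=(\kappa_1-\lambda q)(x-q)$$
satisfy (\ref{PVI}). The constant $q_*=\kappa_1/\kappa_4$ is the first
solution in (iii).
\vspace{.1in}

\noindent
{\bf Example 1.} For $\kappa=(1/2,1/2,1,1)$ the interval is
$$q(x)=\frac12+\frac1{4x-2+c\sqrt{x(x-1)}},\qquad0\leq c\leq\infty.$$
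Its endpoints $q=1/2$ and $q=x/(2x-1)$ are the two solutions in (iii).
\vspace{.1in}

\noindent
{\bf Example 2.} If $\kappa_2\geq1$, then $\beta^+-\alpha^+\geq1$. So the
constant $q_*$ is the only solution of (\ref{PVI}) which stays in $(0,1)$
for all $x>1$.

\end{document}
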